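# A short proof of the relative almost complex Thom conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Hedden and Raoux's relative almost complex Thom conjecture without knot Floer homology. The proof uses three basic properties of untwisted $\widehat{HF}$: the composition law, the adjunction inequality for closed surfaces in 3-manifolds, and naturality of the contact class under Legendrian surgery. We also show that two conventions implicit in the original statement are necessary, and give the sharp inequality that holds without them.

## 1. Introduction

Manifolds are smooth, compact and oriented. Those of dimension 3 and 4 are connected, but surfaces need not be. Links are nonempty. Floer homology has $\mathbb Z/2$ coefficients. A cobordism $W$ from $Y_{in}$ to $Y$ with a $\mathrm{Spin}^c$ structure $\mathfrak s$ induces a map
$$F_{W,\mathfrak s}:\widehat{HF}(-Y)\to\widehat{HF}(-Y_{in}),$$
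written $F^*_{W,\mathfrak s}$ in [HR]. If $Y_{in}$ is empty, we first remove a ball from $W$.

Let $L\subset Y$ be a link with Seifert surface $S$, positively transverse to a plane field $P$. Its self-linking number is $\mathrm{sl}_P(L,S)=\mathrm{lk}(L,L_v)$, where $L_v$ is the push-off along a nowhere zero section $v$ of $P|_S$.

For a contact structure $\xi$ homotopic to $P$, the hypothesis $\mathrm{sl}_P(L)=\mathrm{sl}_\xi(L)$ means that $L$ has a positively $\xi$-transverse representative with the same self-linking number. Since $c_1(P)=c_1(\xi)$, this condition does not depend on $S$.

**Theorem.** *Let $(W,J)$ be an almost complex cobordism to $Y$, with canonical $\mathrm{Spin}^c$ structure $\kappa_J$. Suppose that $P=TY\cap JTY$ is homotopic to a contact structure $\xi$ with $F_{W,\kappa_J}(c(\xi))\neq0$. Let $\Sigma$ be a properly embedded $J$-holomorphic curve whose boundary $L\subset Y$ is null-homologous and positively transverse to $P$, with $\mathrm{sl}_P(L)=\mathrm{sl}_\xi(L)$.*

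*Let $\Sigma'$ be any properly embedded surface with $\partial\Sigma'$ isotopic to $L$ and $[\Sigma']=[\Sigma]$ in $H_2(W,Y)$. Isotope it so that $\partial\Sigma'=L$, and choose $h\in H_2(Y)$ mapping to $[\Sigma'-\Sigma]\in H_2(W)$. Let $m$ be the number of closed components of $\Sigma'$. Then*
$$-\chi(\Sigma)\le-\chi(\Sigma')+2m+\langle c_1(\xi),h\rangle .$$
*In particular, $-\chi(\Sigma)\le-\chi(\Sigma')$ if $\Sigma'$ has no closed components and is homologous to $\Sigma$ relative to $L$.*

The last sentence is the main theorem of Hedden and Raoux [HR, Theorem 2]. Their statement leaves the conditions $m=0$ and $h=0$ implicit. Their proof uses $h=0$ when it identifies $[\Sigma'-S]$ with $[\Sigma-S]$, and some condition on closed components is needed because one can always add small spheres to $\Sigma'$. Section 4 shows that neither extra term can be dropped, even if spheres are excluded.

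**Previous work.** The only proof of this theorem that I know is the one in [HR]. It uses the knot Floer invariant $\tau_\xi$, extended to links by knotification, and three results about it:

- the $\tau$-Bennequin inequality [He, HR2];
- a conjugation symmetry;
- the relative adjunction inequality [HR1], which rests on the large surgery formula, a Künneth formula for cobordism maps, and a vanishing theorem.

The case of symplectic fillings is due to Gadgil and Kulkarni [GK], who deduce it from the closed symplectic Thom conjecture. Alfieri and Cavallo [AC] reproved it for Stein fillings of rational homology spheres.

**What is new.** The proof below removes all the knot Floer homology. It follows an older strategy for slice-Bennequin inequalities: cap the surface with Stein handles [AM, LM], after adjusting its framing with trefoils [MR]. Gadgil and Kulkarni noted that [MR] bears on relative Thom problems.

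Wu [Wu] carried out this strategy in $HF^+$, for knots and with $Y_{in}$ empty, using the blow-up formula and twisted coefficients; see also [Gos]. We need neither tool. The new device is to attach extra Stein handles along meridians of the link. These prevent cancellation between $\mathrm{Spin}^c$ structures in the ordinary composition law. The argument handles links, disconnected surfaces and arbitrary $Y_{in}$ at once.

## 2. Standard facts

We use three results from Floer theory. None of them concerns surfaces in 4-manifolds.

**(A) Composition** [OS2, Theorems 3.3 and 3.4]. For a cobordism $Z$, only finitely many maps $F_{Z,\mathfrak t}$ are nonzero. If a 3-manifold cuts $Z$ into cobordisms $Z_1$ and $Z_2$, then
$$F_{Z_1,\mathfrak t_1}\circ F_{Z_2,\mathfrak t_2}=\sum_{\mathfrak t|_{Z_1}=\mathfrak t_1,\ \mathfrak t|_{Z_2}=\mathfrak t_2}F_{Z,\mathfrak t}.$$
As usual, cobordisms carry a path joining basepoints. We choose our surfaces and handles to miss it, and our cuts to meet it once.

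**(B) Adjunction in dimension three** [OS1, Theorem 7.1 and Proposition 2.1]. If $\widehat{HF}(M,\mathfrak u)\ne0$ and $C\subset M$ is a closed connected surface of positive genus, then $|\langle c_1(\mathfrak u),C\rangle|\le-\chi(C)$.

**(C) Legendrian surgery** [HT, Theorem 3.1]; see also [Gh]. Let $X$ be the Stein cobordism from $(Y,\xi)$ to $(Y',\xi')$ obtained by attaching 2-handles along a Legendrian link, with framing one less than the contact framing. Let $\mathfrak k$ be its canonical $\mathrm{Spin}^c$ structure. Then $F_{X,\mathfrak k}(c(\xi'))=c(\xi)$, and $F_{X,\mathfrak u}(c(\xi'))=0$ for all $\mathfrak u\neq\mathfrak k$.

We also use elementary facts about a null-homologous Legendrian link $\Lambda$ [Et]. Here $\mathrm{tb}(\Lambda)$ is the total linking number of $\Lambda$ with its contact push-off.

- Every null-homologous positive transverse link is smoothly isotopic to a Legendrian link with $\mathrm{tb}-\mathrm{rot}=\mathrm{sl}$.
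- Connected sum with the Legendrian right-handed trefoil having $(\mathrm{tb},\mathrm{rot})=(1,0)$ raises $\mathrm{tb}$ by 2 and preserves $\mathrm{rot}$.
- Negative stabilization lowers both $\mathrm{tb}$ and $\mathrm{rot}$ by 1.

Finally, let $V\subset W$ be a surface with boundary $L=\partial S$, and put $\sigma=[V-S]\in H_2(W)$. For a framing $v$ of $L$, let $e(V,v)$ be the relative Euler number of the normal bundle of $V$. Then
$$e(V,v)=\sigma^2+\mathrm{lk}(L,L_v).\tag{1}$$
This holds for the framing given by $S$, because $S$ can be pushed off itself in $Y$. Twisting $v$ changes both sides equally.

## 3. The proof

We first reprove the genus formula of [HR].

**Lemma 1.** *Let $\Sigma$ be a properly embedded $J$-holomorphic curve with boundary $L=\partial S$, and let $\sigma=[\Sigma-S]$. Then*
$$-\chi(\Sigma)=\mathrm{sl}_P(L,S)+\sigma^2-\langle c_1(J),\sigma\rangle .$$

*Proof.* Choose an outward vector field $w$ along $Y$ that is tangent to $\Sigma$ along $L$. Then $TW|_Y=\mathbb Cw\oplus P$. Along $L$, this is the splitting into $T\Sigma$ and the normal bundle $\nu$ of $\Sigma$.

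Let $v$ be a nowhere zero section of $P|_S$. Then $w\wedge v$ trivializes $\Lambda^2_{\mathbb C}TW$ over $S$. So $\langle c_1(J),\sigma\rangle$ is the obstruction to extending $w\wedge v$ from $L$ over $\Sigma$. Since $\Lambda^2_{\mathbb C}TW|_\Sigma=T\Sigma\otimes\nu$, this obstruction is $\chi(\Sigma)+e(\Sigma,v)$. Now apply (1). ∎

The next inequality is the one that [HR] obtains through $\tau_\xi$; compare [HR2, Theorem 2.7].

**Proposition 2.** *Suppose $F_{W,\mathfrak s}(c(\xi))\ne0$. Let $V\subset W$ be a properly embedded surface without closed components, bounded by a Legendrian link $\Lambda\subset(Y,\xi)$ with Seifert surface $S$. Put $\sigma=[V-S]$. Then*
$$\Delta:=\chi(V)+\mathrm{tb}(\Lambda)-\mathrm{rot}(\Lambda,S)+\sigma^2-\langle c_1(\mathfrak s),\sigma\rangle\le0 .$$

*Proof.* Let $V_1,\dots,V_r$ be the components of $V$. Let $\lambda$ be the framing of $\Lambda$ one less than the contact framing. By (1),
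$$\sum_i e(V_i,\lambda)=\sigma^2+\mathrm{tb}(\Lambda)-|\Lambda|,\tag{2}$$
where $|\Lambda|$ is the number of components of $\Lambda$.

**Step 1: adjust the framings.** Consider two moves near a point of $\partial V_i$.

The first sums $\Lambda$ with a Legendrian trefoil, and boundary-sums $V_i$ and $S$ with the trefoil's genus one Seifert surface. It raises $\mathrm{tb}$ by 2 and lowers $\chi(V)$ by 2. The second is a negative stabilization.

Neither move changes $\sigma$, $\Delta$, or $e(V_j,\lambda)$ for $j\ne i$. By (2), they change $e(V_i,\lambda)$ by $+2$ and $-1$ respectively. So we may assume that every $V_i$ has positive genus and $e(V_i,\lambda)=0$.

**Step 2: cap off.** For each $i$, choose a small Legendrian meridian $\mu_i$ of one component of $\partial V_i$. Let $X$ be the cobordism in (C) for the link $\Lambda\cup\mu_1\cup\dots\cup\mu_r$, and put $Z=W\cup_YX$.

Let $D\subset X$ be the union of the core discs attached to $\Lambda$, with $\partial D=-\Lambda$. Then $C=V\cup D$ is a closed surface. Its components $C_i\supset V_i$ have positive genus, and $C_i\cdot C_j=0$ for all $i,j$. The meridian disc of $\mu_i$ and the core of its handle form a sphere $E_i\subset X$ with
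$$E_i\cdot C_j=\pm\delta_{ij}.\tag{3}$$

As in [Go], $\langle c_1(\mathfrak k),[S+D]\rangle=\mathrm{rot}(\Lambda,S)$. Indeed, $D$ is totally real, so its area element trivializes $\Lambda^2_{\mathbb C}TX$ over $D$. Under the identification $\Lambda^2_{\mathbb C}TX|_Y\cong\xi$, this trivialization is, up to sign, the tangent field of $\Lambda$. The obstruction to extending that field over $S$ is the rotation number.

Let $\mathcal T$ be the set of $\mathrm{Spin}^c$ structures on $Z$ that restrict to $\mathfrak s$ and $\mathfrak k$. We have $[C]=\sigma+[S+D]$ and $\chi(C)=\chi(V)+|\Lambda|$, and both sides of (2) vanish. Hence, for every $\mathfrak t\in\mathcal T$,
$$\Delta=\sum_i\big(\chi(C_i)-\langle c_1(\mathfrak t),C_i\rangle\big).\tag{4}$$

**Step 3: cut along $Y$.** Let $a_i\in H^2(Z)$ be Poincaré dual to $C_i$, and let $G$ be the group that these classes generate. By (3), $G$ is free abelian on the $a_i$, and restriction $G\to H^2(X)$ is injective. So (C) gives $F_{X,\mathfrak k+a}(c(\xi'))=0$ for every nonzero $a\in G$. By (A),
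$$\sum_{\mathfrak t\in\mathcal T}\sum_{a\in G}F_{Z,\mathfrak t+a}(c(\xi'))=\sum_{a\in G}F_{W,\mathfrak s+a}\,F_{X,\mathfrak k+a}(c(\xi'))=F_{W,\mathfrak s}(c(\xi))\ne0 .$$
We can therefore fix $\mathfrak t\in\mathcal T$ with $\sum_{a\in G}F_{Z,\mathfrak t+a}\neq0$.

**Step 4: cut around $C_i$.** Fix $i$. Splitting the last sum into cosets of $\mathbb Za_i$, we find $\mathfrak t'\in\mathfrak t+G$ with
$$\sum_{n\in\mathbb Z}F_{Z,\mathfrak t'+na_i}\ne0.\tag{5}$$

Join $C_i$ to $Y'$ by an arc, and take a thin neighbourhood of the union of $Y'$, the arc and $C_i$. Since $C_i^2=0$, its inner boundary is $M\cong Y'\#(C_i\times S^1)$. This 3-manifold cuts $Z$ into two cobordisms.

By Mayer–Vietoris, two $\mathrm{Spin}^c$ structures on $Z$ agree on both pieces exactly when their difference is dual to a class in the image of $H_2(M)\to H_2(Z,\partial Z)$. The group $H_2(M)$ is generated by:

- $H_2(Y')$, which can be pushed into $\partial Z$;
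- tori $\gamma\times S^1$ with $\gamma\subset C_i$, which bound $\gamma\times D^2$;
- a parallel copy of $C_i$.

The image is therefore $\mathbb Z[C_i]$.

By (A), the map (5) factors through $\widehat{HF}(-M,\mathfrak t'|_M)$, so this group is nonzero. Applying (B) to the parallel copy of $C_i$ gives
$$\chi(C_i)-\langle c_1(\mathfrak t'),C_i\rangle\le0 .$$
Every element of $G$ vanishes on $C_i$, so we may replace $\mathfrak t'$ by $\mathfrak t$. Thus every term of (4) is nonpositive. ∎

**Proof of the Theorem.** Let $S$ be a Seifert surface for $L$, and put $\sigma=[\Sigma-S]$. Tube each closed component of $\Sigma'$ to a component with boundary. The resulting surface $V$ has
$$\chi(V)=\chi(\Sigma')-2m,\qquad [V-S]=\sigma+h.$$
Since $h$ comes from $Y$, we have $(\sigma+h)^2=\sigma^2$ and $\langle c_1(J),h\rangle=\langle c_1(\xi),h\rangle$.

Isotope $V$ and $S$ together so that their boundary is Legendrian for $\xi$, with $\mathrm{tb}-\mathrm{rot}=\mathrm{sl}_\xi(L,S)=\mathrm{sl}_P(L,S)$. Proposition 2 with $\mathfrak s=\kappa_J$ gives
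$$\mathrm{sl}_P(L,S)+\sigma^2-\langle c_1(J),\sigma\rangle\le-\chi(\Sigma')+2m+\langle c_1(\xi),h\rangle .$$
By Lemma 1, the left side is $-\chi(\Sigma)$. ∎

**Remark.** The version for a nondegenerate 2-form $\omega$ with $\omega|_\Sigma>0$ [HR, Theorem 3] follows. Choose an $\omega$-compatible $J$ preserving $T\Sigma$. Both $P$ and $P_\omega=\ker\star(\omega|_Y)$ are $\omega$-positive and positively transverse to $L$. Interpolating linearly between their defining 1-forms gives a homotopy through plane fields transverse to $L$. So the self-linking numbers agree, and the Theorem applies.

## 4. The extra terms are necessary

This section is not used in the proof. In each example the Theorem is an equality and $-\chi(\Sigma)>-\chi(\Sigma')$.

**The term $\langle c_1(\xi),h\rangle$.** Take a Stein fillable $(Y,\xi)$ with $c_1(\xi)$ non-torsion, such as Legendrian surgery on the $(2,5)$ torus knot with $(\mathrm{tb},\mathrm{rot})=(1,2)$. Let $W=Y\times[-1,0]$. Its cobordism map is the identity, $c(\xi)\neq0$, and $H_2(W,Y)=0$.

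Choose a closed connected convex surface $R=R_+\cup R_-$ (see [Ge]) with
$$\langle c_1(\xi),R\rangle=\chi(R_+)-\chi(R_-)<0 .$$
Move the common boundary $L$ slightly into $R_+$. Then $L=\partial R_+$ is positively transverse, and $\xi$ has a contact form $\alpha$ with $d\alpha>0$ on $R_+$. Projection along the Reeb field identifies $\xi|_{R_+}$ with $TR_+$, so $\mathrm{sl}_\xi(L,R_+)=-\chi(R_+)$.

A $C^1$-small push of $R_+$ into $(W,d(e^t\alpha))$ gives a properly embedded symplectic surface $\Sigma$. Choose a compatible $J$ making it holomorphic. Then $P$ is homotopic to $\xi$, and $\mathrm{sl}_P(L,R_+)=-\chi(R_+)$ by Lemma 1. So the hypotheses of the Theorem hold.

Let $\Sigma'$ be $-R_-$, pushed into $W$. Then $m=0$, $h=-[R]$, and
$$\chi(\Sigma')-\chi(\Sigma)=\langle c_1(\xi),h\rangle>0.$$

**The term $2m$, for a closed component of any genus $g\geq1$.** Let $N$ be the disc bundle of Euler number $-n\ll0$ over a closed surface $A$ of genus $g$. Remove a small ball centred on the zero section to obtain $W$. Regard $W$ as a cobordism from $-\partial N$ to $Y\cong S^3$.

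The surface $\Sigma=A\cap W$ bounds an unknot, which we identify with a positively transverse Hopf fibre of $(S^3,\xi_{std})$. Choose $J$ along $Y\cup\Sigma$ so that $P=\xi_{std}$ and $\Sigma$ is holomorphic. It extends over $W$, which deformation retracts to $Y\cup\Sigma$. Since $\mathrm{sl}=-1$, Lemma 1 gives $\langle c_1(J),A\rangle=-n-2g$.

We check that $F_{W,\kappa_J}(c(\xi_{std}))\ne0$. Starting from $S^3$, the manifold $W$ consists of $2g$ one-handles and a $(-n)$-framed two-handle along the Borromean knot in $\#^{2g}(S^1\times S^2)$. The one-handles send $c(\xi_{std})$ to the top-degree generator $\Theta$.

The knot complex $K$ of the Borromean knot has zero differential, and $\Theta$ lies at $(i,j)=(0,g)$ [OS3, Section 9; OS4, Section 5.2]. For $|\langle c_1,A\rangle|=n+2g$, the large surgery formula [OS3, Theorem 4.1 and its proof] identifies the two-handle map with the natural map
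$$K\{i=0\}\to K\{\min(i,j-g)=0\}.$$
This map does not kill $\Theta$, so the hypotheses of the Theorem hold.

Let $\Sigma'$ be the disjoint union of a disc near $Y$ bounded by $\partial\Sigma$ and a copy of $A$ moved away from the ball. Then $h=0$, $m=1$, and $\chi(\Sigma')=\chi(\Sigma)+2$.
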